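\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath}
\usepackage{bm}
\usepackage{slashed}

\newcommand{\hx}{\hat x}
\newcommand{\bz}{\bar\zeta}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\rsm}{\rho_{\mathrm{sm}}}

\begin{document}

\title{Unitarity of Heavy Quark Recombination and the Nucleon
Strangeness Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy quark recombination has been estimated to shift the strangeness
asymmetry $S^-$ extracted from neutrino dimuon data by about $0.002$,
as much as the measured value. We show that unitarity requires a
subtraction which this estimate omits, and without which it violates
the Adler sum rule. At first order in $\Lambda_{\rm QCD}/m_c$,
recombination only redistributes charm among hadron species, so each
semileptonic branching ratio enters through its difference from the
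average. The correction from $D$ and $D^*$ mesons then lies between
$-7\%$ and $+11\%$ of the unsubtracted one, whatever the recombination
parameters, parton distributions and scales. We also derive the
coefficient functions in closed form, with full charm mass dependence,
and add recombination into baryons. With published parameters the
baryons dominate, and the total shift is estimated to be
$0.0005$--$0.0008$.
\end{abstract}

\maketitle

A nucleon carries no net strangeness, but its strange quarks and
antiquarks need not carry the same momentum. The asymmetry
$S^-\equiv\int d\xi\,\xi[s(\xi)-\bar s(\xi)]$ arises in
non-perturbative models~\cite{bm96} and, at a lower level, from
three-loop evolution~\cite{cat04}. It also enters the NuTeV
determination of the weak mixing angle~\cite{NT1,NT2}, where a value of
about $0.005$ would remove the disagreement with the standard
model~\cite{gm08a}.

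The most direct information on $S^-$ comes from the CCFR and NuTeV
dimuon data~\cite{CCFR95,NT01}. The NuTeV analysis at next-to-leading
order gives $S^-=0.00196\pm0.00046\,(\mathrm{stat})\pm0.00045\,
(\mathrm{syst})^{+0.00148}_{-0.00107}\,(\mathrm{external})$~\cite{mason07}.
The theory has since reached next-to-next-to-leading order, both for
inclusive charm production~\cite{berger16,caola26} and for the dimuon
final state~\cite{hpy26}. These calculations are at leading power in
$\Lambda/m_c$, where $\Lambda$ is a hadronic scale. Gao and Ma pointed
out that heavy quark recombination, a correction of first order in
$\Lambda/m_c$, lets the valence quarks imitate a strangeness asymmetry.
By numerical integration they found that $\delta S^-_\HR\approx0.0023$
should be added to the extracted value, and possibly as much as
$0.0046$~\cite{gm08a}. A more detailed study gave about
$0.002$~\cite{gm08b}. We know of no later calculation of this effect.

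In this work, we complete the calculation at this order. We derive a
sum rule which fixes a negative term missing from
Refs.~\cite{gm08a,gm08b}, and show that this term cancels nearly all of
their result. We then evaluate the hard scattering analytically and
include the baryon channel, which supplies most of what remains.

In heavy quark recombination~\cite{bjm1,bjm2,bjm3}, a light antiquark
leaves the hard scattering with momentum of order $\Lambda$ in the
charm rest frame and hadronizes together with the charm quark. A light
quark can do the same and form a baryon~\cite{bkjm}. Operator
definitions of the non-perturbative parameters were given in
Ref.~\cite{cms03}. Like these works, we assume that the hard scattering
factorizes from the soft dynamics. We treat the former at lowest order
and the latter to all orders, in the heavy quark limit. We consider the
Cabibbo-favored current $\bar c\gamma^\mu(1-\gamma_5)s$ and an
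isoscalar target, and write $m$ for $m_c$.

At leading order and for $Q^2\ll M_W^2$, this current gives the
difference of dimuon cross sections
\begin{align}\label{eq:LO}
\frac{d^2(\sigma^\nu-\sigma^{\bar\nu})}{d\xi\,dy}
={}&\frac{2G_F^2ME_\nu}{\pi}|V_{cs}|^2\,
\frac{Q^2+(1-y)m^2}{Q^2+m^2}\nonumber\\
&\times\bar B\,\xi[s(\xi)-\bar s(\xi)],
\end{align}
where $\xi=x_{\rm Bj}(1+m^2/Q^2)$ and
\begin{equation}
\bar B=\sum_H f_HB_H,\qquad \sum_Hf_H=1 .
\end{equation}
Here $f_H$ is the fraction of charm quarks that fragment into the
hadron $H$, and $B_H$ is its muonic branching ratio, including cascade
decays. Any contribution to the left side that an analysis omits is
misread as strangeness. Following Ref.~\cite{gm08a}, we write
$S^-_{\rm real}=S^-_{\rm analy}+\delta S^-_\HR$.

The recombination subprocesses are
\begin{align}
W^+(p_W)+\bar q(l)&\to c(p)+\bar s(k)+\bar q(l'),\label{eq:mes}\\
W^+(p_W)+q(l)&\to c(p)+\bar s(k)+q(l'),\label{eq:bar}
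\end{align}
and their charge conjugates, with $q=u,d$ and $l'$ soft. Only
(\ref{eq:mes}) and its conjugate were kept in
Refs.~\cite{gm08a,gm08b}. Each subprocess has two tree diagrams. In
both, the light line emits a gluon of momentum $l-l'\simeq l$, with
propagator $1/(2l\cdot l')$, and the gluon takes part in the fusion
$W^+g\to c\bar s$. The hard amplitude is therefore the on-shell fusion
amplitude $\bar u(p)\mathcal A_\nu v(k)$.

We first sum over the hadrons that can be formed. Take the process
(\ref{eq:bar}) and place the hard vertex at the origin. The factor
$1/(l\cdot l')$ is an integral over the point $\tau l$, with $\tau<0$,
at which the soft quark is emitted. Soft gluons see a color triplet
before this point and an octet after it. Let $Y$ and $\mathcal Y$ be
the fundamental and adjoint Wilson lines that come from $-\infty$ along
$l$. With the identity $T^a\mathcal Y^{ac}=YT^cY^\dagger$, the incoming
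line is described by the time-ordered operator
\begin{equation}\label{eq:Phi}
\Phi^{b\nu}=\mathcal Y^{bc}(0)\int_{-\infty}^0\!d\tau\,
\bar\psi(\tau l)\,Y(\tau l)\,\gamma^\nu T^c u(l),
\end{equation}
where $\psi$ is the soft quark field. Operators of this type are known
from threshold factorization at next-to-leading
power~\cite{bjv23,bjw25}.

The $c$ and $\bar s$ are created in the color state $T^b$. They then
act as color sources moving along $p$ and $k$, and the charm spin
decouples. Let $U$ be the evolution operator in the presence of these
sources. It is unitary on the space of the soft fields and the two
source colors. The sources exist only after the vertex, while all
fields in $\Phi$ lie before it, so the time-ordered amplitude is the
product $UT^b\Phi^{b\nu}|0\rangle$. If $\Pi_H$ projects onto final
states containing $H$, the soft factor in the recombination cross
section $d\sigma^\rec_H$ is
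\begin{equation}\label{eq:GH}
G_H^{\nu'\nu}=\langle0|\big(T^{b'}\Phi^{b'\nu'}\big)^\dagger
U^\dagger\,\Pi_H\,U\,T^b\Phi^{b\nu}|0\rangle ,
\end{equation}
averaged over the incoming spin and color. It is a matrix in the charm
spin.

The charm quark ends up in exactly one hadron, so $\sum_H\Pi_H=1$.
Using $U^\dagger U=1$ and
$\mathrm{Tr}\,T^{b'}T^b=\delta^{bb'}/2$, we obtain
\begin{equation}\label{eq:sum}
\sum_HG_H^{\nu'\nu}
=\tfrac12\langle0|\Phi^{b\nu'\dagger}\Phi^{b\nu}|0\rangle
\equiv G_0^{\nu'\nu}.
\end{equation}
All reference to the charm quark has disappeared, and two consequences
follow. First, charge conjugation makes $G_0$ the same for an incoming
quark and antiquark. The valence quarks thus produce no difference
between the total charm yields of the two beams.

Second, $G_0$ contains no term of order $\Lambda$. It depends on the
single null vector $l$, and it is homogeneous of degree $-1$, since
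each $\tau$ integral scales as $l^{-1}$ and
$\sum u\bar u=\slashed l$. The only covariant tensors available are
constant multiples of $g^{\nu'\nu}$ and $l^{\nu'}l^\nu$, of degrees $0$
and $2$. Hence $G_0=0$ in a Lorentz invariant scheme such as
dimensional regularization. With a cutoff on the soft momenta, which is
needed if the $G_H$ are to be positive, $G_0$ is a pure cutoff term. It
is the soft end of the ordinary splitting $q\to gq$.

This term is already contained in the leading-power cross section,
where $l'$ is integrated over all values and the charm quark becomes
$H$ with probability $f_H$~\cite{jr94}. The power correction is the
true contribution of the soft region minus the leading-power
approximation to it, namely $G_H-f_HG_0$. This is the usual subtraction
of an overlap between regions~\cite{ms07}. By Eq.~(\ref{eq:sum}), the
correction to the yield of $H$ is
\begin{equation}\label{eq:main}
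d\sigma^{(1)}_H=d\sigma^\rec_H-f_H\sum_{H'}d\sigma^\rec_{H'} .
\end{equation}
Thus $\sum_Hd\sigma_H^{(1)}=0$ at each value of the charm momentum, and
the correction to the dimuon cross section is
\begin{equation}\label{eq:dimu}
d\sigma^{(1)}_{\mu\mu}=\sum_H(B_H-\bar B)\,d\sigma^\rec_H .
\end{equation}
Refs.~\cite{gm08a,gm08b} have $B_H$ in place of $B_H-\bar B$.
Coalescence models commonly let only the unrecombined charm quarks
fragment~\cite{rs03}. Equation~(\ref{eq:main}) shows that the same rule
follows from the QCD matrix elements.

The subtraction is easy to overlook in photoproduction. There a
$c\bar c$ pair is made, and when the $\bar c$ recombines, the recoiling
$c$ fragments~\cite{bjm2}. The contribution to
$\sigma(\bar H)-\sigma(H)$, integrated over phase space, is then
$\sigma^\rec_{\bar H}-f_H\sum_{H'}\sigma^\rec_{\bar H'}$ with or
without the subtraction. Such asymmetries determine $G_H$ only up to a
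multiple of $f_H$, and this ambiguity cancels in Eq.~(\ref{eq:dimu}).
The charged current has no recoiling charm quark to supply the second
term.

We can now bound the meson contribution without calculating it. Let $H$
be a non-strange $D$ or $D^*$, formed through any color, spin or flavor
transition. By isospin, the charged and neutral states are directly
produced at equal rates. Their mean branching ratio is therefore
\begin{equation}
b=w\,b_P+(1-w)\,b_V ,
\end{equation}
where $b_P=(B_{D^+}+B_{D^0})/2$, $b_V=(B_{D^{*+}}+B_{D^{*0}})/2$, and
$w$ is the fraction of pseudoscalars.

Heavy quark spin symmetry restricts $w$. For a given incoming helicity,
the vertex $\gamma^\nu u(l)$ in Eq.~(\ref{eq:Phi}) produces only one
transverse gluon helicity, and its component along $l^\nu$ drops out by
gauge invariance. The amplitude is then a product of a hard factor,
which fixes the charm spin, and a soft factor, which fixes the state of
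the spin-$\frac12$ light cloud. In a product state with polarization
vectors $\bm s_c$ and $\bm s_\ell$, the singlet probability is
$(1-\bm s_c\cdot\bm s_\ell)/4$. Averaging with positive weights, which
include the valence distributions, gives
\begin{equation}\label{eq:w}
0\le w\le\tfrac12 .
\end{equation}

We use the inclusive semielectronic branching ratios $16.07\%$,
$6.49\%$, $6.33\%$ and $4.06\%$ for $D^+$, $D^0$, $D_s$ and
$\Lambda_c$, and $B(D^{*+}\to D^0\pi^+)=0.677$~\cite{pdg}. The
corresponding fragmentation fractions are $0.24$, $0.61$, $0.08$ and
$0.07$~\cite{lvz16}, where the last includes all baryons. Then
\begin{equation}\label{eq:B}
b_P=11.28\%,\quad b_V=8.04\%,\quad \bar B=8.61\% .
\end{equation}
Equation~(\ref{eq:w}) gives $8.04\%\le b\le9.66\%$, and
Eq.~(\ref{eq:dimu}) gives
\begin{equation}\label{eq:bound}
-0.07\le
\frac{\delta S^-_{\rm mesons}}{\delta S^-_{\rm unsubtracted}}
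=1-\frac{\bar B}{b}\le0.11 .
\end{equation}
The measured inputs make each limit uncertain by about $0.01$. The
bound holds at every $\xi$, $y$ and $Q^2$ and for any cut on the charm
momentum. It does not depend on the recombination parameters, the shape
of the valence distributions or the choice of scale. The value $0.0023$
of Ref.~\cite{gm08a} is thereby reduced to at most $0.00025$.

Next we calculate the hard scattering, with the standard
parametrization of the soft factors. The prescription of
Ref.~\cite{bjm1} gives for process (\ref{eq:mes}) the color-singlet
amplitude
\begin{equation}\label{eq:amp}
\mathcal M_n=\frac49\,\frac{4\pi\alpha_s m\sqrt{\rsm}}{2l\cdot p}\,
\bar v(l)\gamma^\nu(\slashed p-m)\Gamma_n\mathcal A_\nu v(k),
\end{equation}
where $\Gamma_n=\gamma_5$ for $^1S_0$ and $\Gamma_n=\slashed\epsilon$
for $^3S_1$. The parameter $\rsm=\rho_1+\rho_8/8$ includes the octet
channel and describes the transitions $^1S_0\to D$ and
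$^3S_1\to D^*$~\cite{bjm2}. Up to a phase,
$(\slashed p-m)\Gamma_n=\sqrt2\sum C^n_{ss'}v_s(p)\bar u_{s'}(p)$,
with Clebsch--Gordan coefficients $C^n_{ss'}$. In the charm rest frame,
angular momentum along $\bm l$ is conserved only if the gluon has the
same sign of helicity as the incoming antiquark and the soft antiquark
has its spin opposite to that of the gluon. For this configuration the
square of $\bar v(l)\gamma^\nu v_s(p)$, contracted with the gluon
polarization, is $4l\cdot p$.

Let $F$ be the squared fusion amplitude summed over spins, without
color factors or strong coupling. The color sum for
Eq.~(\ref{eq:amp}) is $3(4/9)^2=16/27$, and the initial average is
$1/6$. The sum over $n$ is therefore
$(16/81)(4\pi\alpha_s)^2\rsm m^2F/(l\cdot p)$, while fusion itself
gives $\pi\alpha_sF$. The pair is a spin singlet with probability $1/2$
if the charm spin is parallel to the gluon spin, and never if it is
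antiparallel. Denoting the two parts of the fusion cross section by
$d\hat\sigma_\parallel$ and $d\hat\sigma_{\rm anti}$, we find
\begin{equation}\label{eq:reduce}
\begin{pmatrix}d\hat\sigma_D\\ d\hat\sigma_{D^*}\end{pmatrix}
=\frac{512\pi\alpha_s\rsm}{81}\,\frac{m^2}{2l\cdot p}
\begin{pmatrix}\frac12d\hat\sigma_\parallel\\[2pt]
\frac12d\hat\sigma_\parallel+d\hat\sigma_{\rm anti}\end{pmatrix}.
\end{equation}

Process (\ref{eq:bar}) has the same spin structure. The operator
$T^a\otimes T^a$ equals $-2/3$ in the antitriplet and $1/3$ in the
sextet, so the color sums are $4/3$ and $2/3$ in the normalization of
Ref.~\cite{bkjm}. In Eq.~(\ref{eq:reduce}), $\rsm$ is then replaced by
$\frac94\eta_P$ for $^1S_0$ and $\frac94\eta_V$ for $^3S_1$, with
$\eta_P=\eta_3+\eta_6/2$ and $\eta_V=\tilde\eta_3+\tilde\eta_6/2$.

To evaluate the fusion amplitudes, we use units with $2l\cdot p_W=1$
and define
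\begin{gather}
\hx=Q^2,\quad r=m^2,\quad z=\hx+r,\quad \zeta=2l\cdot p,\nonumber\\
\bz=1-\zeta,\quad a=\zeta\hx+r,\quad t=\zeta-a .
\end{gather}
The incoming parton has momentum fraction $\xi/z$, and $\zeta$ is the
fraction of the energy transfer carried by the charm quark. In
light-front components $(p^+,p^-,\bm p_T)$, with
$p^2=p^+p^--p_T^2$, take $l=(0,1,\bm0)$ and $p_W=(1,-\hx,\bm0)$. Then
$p^+=\zeta$, $k^+=\bz$ and $\bm p_T=-\bm k_T$, which we put along the
first axis. The mass shell conditions give $p_T^2=\bz t$, so that
$\zeta\ge\zeta_0=r/(1-\hx)$.

For a transverse gluon polarization $\varepsilon$ and a $W$
polarization $\omega$, the Dirac equation reduces the two diagrams to
\begin{equation}\label{eq:fusion}
\bar u(p)\left[\frac{2\bm\varepsilon\cdot\bm p_T}{\zeta\bz}\,\Gamma
+\frac{\slashed\varepsilon\slashed l\,\Gamma}{\zeta}
+\frac{\Gamma\slashed\varepsilon\slashed l}{\bz}\right]v(k),
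\end{equation}
with $\Gamma=\slashed\omega(1-\gamma_5)/2$. Only the left-handed spinor
components enter. They are $u_\uparrow=(\sqrt r,0)/\sqrt\zeta$,
$u_\downarrow=(-p_T,\zeta)/\sqrt\zeta$ and $v=(p_T,\bz)/\sqrt{\bz}$,
where the charm spin is quantized along the collision axis in its rest
frame. The transverse polarizations are $(1,\pm i)/\sqrt2$ for
$J_z=\pm1$, and the longitudinal one is $(1,\hx,\bm0)/\sqrt{\hx}$. The
resulting amplitudes are listed in Table~\ref{tab:amp}.

\begin{table}[b]
\caption{\label{tab:amp}The amplitude (\ref{eq:fusion}) multiplied by
$\sqrt{\zeta\bz}/2$. Rows give the gluon and charm spins along the $z$
axis, which are parallel in the first two rows. The columns $L$, $R$
and $0$ refer to a $W$ with $J_z=-1$, $+1$ and $0$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $L$ & $R$ & $0$\\ \hline
$+\uparrow$ & $0$ & $\sqrt r\,p_T/\zeta$
 & $-\sqrt r\,a/(\zeta\sqrt{2\hx})$\\
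$-\downarrow$ & $t$ & $\bz a/\zeta$
 & $p_T(2a-r)/(\zeta\sqrt{2\hx})$\\
$+\downarrow$ & $-a$ & $-\bz t/\zeta$
 & $p_T(2a-r)/(\zeta\sqrt{2\hx})$\\
$-\uparrow$ & $0$ & $\sqrt r\,p_T/\zeta$
 & $\sqrt r\,t/(\zeta\sqrt{2\hx})$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $h_i$ be the sum of the squared entries in column $i$, divided by
$\zeta\bz$. Let $\Delta h_i$ be the same sum with the signs of the last
two terms reversed. With $P=z^2+(1-z)^2$ and
$\hat P=\hx^2+(1-\hx)^2$, partial fractions give
\begin{align}
h_L&=\frac P\bz-\hat P+\frac{2r^2}{\zeta},\nonumber\\
h_R&=-\hat P+\frac{\hat P+2r(1-2\hx)}{\zeta}
 +\frac{2r(\hx-r)}{\zeta^2},\nonumber\\
2\hx\,h_0&=\frac{rP}{\bz}+8\hx^2(1-\hx)\nonumber\\
&\quad+\frac{r[P+8\hx(1-2\hx)]}{\zeta}+\frac{2r^2(r-3\hx)}{\zeta^2},
\nonumber\\
\Delta h_L&=\frac{1-2z}{\bz}-(1-2\hx),\nonumber\\
\Delta h_R&=1-2\hx-\frac{1-2\hx+2r}{\zeta}+\frac{2r}{\zeta^2},
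\nonumber\\
2\hx\,\Delta h_0&=\frac{r(2z-1)}{\zeta\bz}+\frac{2r^2}{\zeta^2}.
\label{eq:h}
\end{align}
After averaging over the lepton azimuth, fusion adds to $s(\xi)$ in
Eq.~(\ref{eq:LO}) the term
\begin{equation}\label{eq:norm}
\frac{\alpha_s}{4\pi}\int_\xi^1\frac{dz}{z}\,g(\xi/z)
\int d\zeta\;\mathcal L[h],
\end{equation}
where $g$ is the gluon distribution and
\begin{equation}
\mathcal L[h]=\frac{h_L+(1-y)^2h_R+2(1-y)h_0}{1+(1-y)m^2/Q^2}.
\end{equation}
The normalization is fixed by the pole $\mathcal L[h]\to P/\bz$, which
must reproduce the splitting function $P/2$. We have two checks of
these expressions. The integrals of the $h_i$, with the pole subtracted
in the $\overline{\rm MS}$ scheme, give the known gluon coefficient
functions~\cite{gkr96}. The first row of Eq.~(\ref{eq:reduce}) agrees,
including its normalization, with the azimuthal average of the $^1S_0$
squared amplitude in Eq.~(16) of Ref.~\cite{gm08b}.

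For recombination, Eq.~(\ref{eq:reduce}) inserts the weight $r/\zeta$,
so we need $k_i=\int d\zeta\,(r/\zeta)h_i$ and the analogous
$\Delta k_i$. The pole at $\bz=0$ is a collinear singularity, which
Ref.~\cite{gm08b} regulates with a strange quark mass $m_s$. We impose
the corresponding kinematic limit $2l\cdot k\ge m_s^2/(1-z)$ and drop
terms that vanish as $m_s\to0$. The terms $1/\bz$, $1$, $1/\zeta$ and
$1/\zeta^2$ in Eq.~(\ref{eq:h}) then integrate to $rL_s$, $rL_c$, $1-z$
and $(1-z)(1-\hx+r)/(2r)$, where
\begin{gather}
L_c=\ln\frac{1-\hx}{r},\qquad L_s=L_0+2\ln\frac{1-z}{z},\nonumber\\
L_0=\ln\frac{(Q^2+m^2)^2}{m^2m_s^2}.
\end{gather}
The coefficient functions are
\begin{align}
k_L={}&rPL_s-r\hat PL_c+2r^2(1-z),\nonumber\\
k_R={}&-r\hat PL_c\nonumber\\
&+(1-z)(1-\hx+\hx^2+r-2r\hx-r^2),\nonumber\\
k_0={}&\frac r{2\hx}\big[rPL_s+8\hx^2(1-\hx)L_c\nonumber\\
&+(1-z)(1+3\hx-11\hx^2-r+3r^2)\big],\nonumber\\
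\Delta k_L={}&r(1-2z)L_s-r(1-2\hx)L_c,\nonumber\\
\Delta k_R={}&r(1-2\hx)L_c+(1-z)(\hx-r),\nonumber\\
\Delta k_0={}&\frac r{2\hx}\big[r(2z-1)L_s+(1-z)(\hx+3r)\big],
\label{eq:k}
\end{align}
with $\hx=\lambda z$, $r=(1-\lambda)z$ and $\lambda=Q^2/(Q^2+m^2)$. The
$^1S_0$ and $^3S_1$ kernels are
\begin{equation}
K_P=\tfrac14\mathcal L[k+\Delta k],\qquad
K_V=\tfrac14\mathcal L[3k-\Delta k].
\end{equation}

In the difference $\sigma^\nu-\sigma^{\bar\nu}$, process (\ref{eq:mes})
is weighted by $\bar q-q$ and process (\ref{eq:bar}) by $q-\bar q$. Let
$V=u_v+d_v$ be the valence distribution of the proton. Combining
Eqs.~(\ref{eq:dimu}), (\ref{eq:reduce}) and (\ref{eq:norm}), we obtain
the correction to $\xi[s(\xi)-\bar s(\xi)]$,
\begin{align}\label{eq:final}
\delta S^-_\HR(\xi)={}&\frac{128\alpha_s^2}{81\bar B}\,\xi
\int_\xi^1\frac{dz}{z}\,V(\xi/z)\nonumber\\
&\times\Big\{\rsm\big[(b_P-\bar B)K_P+(b_V-\bar B)K_V\big]\nonumber\\
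&\quad+\tfrac94(\bar B-B_{\Lambda_c})
\big[\eta_PK_P+\eta_VK_V\big]\Big\}.
\end{align}
The unsubtracted result of Ref.~\cite{gm08a} corresponds to dropping
the last line and the two terms $-\bar B$. The baryon term is positive
because valence quarks turn some of the charm in the neutrino beam into
$\Lambda_c$, whose semileptonic branching ratio is small.

The closed form allows an independent test of the subtraction. For the
current considered here, the Adler sum rule~\cite{adler} reads
\begin{equation}\label{eq:adler}
\int_0^1\frac{dx_{\rm Bj}}{x_{\rm Bj}}\,
\big(F_2^{\bar\nu}-F_2^\nu\big)=2(N_c-N_s)=0,
\end{equation}
where $N_c$ and $N_s$ are the net numbers of charm and strange quarks
in the target. It is exact, and the leading-power terms satisfy it by
themselves. As $Q^2\to\infty$, $k_L$ and $k_0$ vanish, but
\begin{equation}
k_R\to(1-z)(1-z+z^2),\qquad\int_0^1dz\,k_R\to\frac5{12}.
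\end{equation}
The $R$ term in $F_2^{\bar\nu}$ acts as a charm distribution, and that
in $F_2^\nu$ as an anticharm distribution. Since $\int dx\,V=3$,
unsubtracted meson recombination would give the nucleon the net charm
\begin{equation}
N_c=\frac{128}{81}\,\alpha_s^2\rsm\times3\times\frac5{12}
=\frac{160}{81}\,\alpha_s^2\rsm ,
\end{equation}
which is $0.03$ for $\alpha_s=1/3$ and $\rsm=0.15$. The strange sea
cannot compensate for this, because $N_s=0$ separately.
Equation~(\ref{eq:main}) removes the violation identically.

We now estimate the size of the remaining effect. At fixed $y$ and
$Q^2$, the integral of Eq.~(\ref{eq:final}) over $\xi$ factorizes into
$\int dx\,xV$ and the moments $\langle K\rangle=\int_0^1dz\,zK$. These
are elementary, since
\begin{equation}
\int_0^1\!dz\,z^nL_s=\frac{L_0-2H_n}{n+1},\quad
\int_0^1\!dz\,z^nL_c=\frac{E_n}{n+1},
\end{equation}
where $H_n$ is the harmonic number, $\lambda E_0=-\ln(1-\lambda)$ and
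$\lambda E_n=E_{n-1}-1/n$. We take $m=1.5$~GeV and $\lambda=0.9$, so
that $Q^2\approx20$~GeV$^2$ as in Ref.~\cite{gm08a}. Then
\begin{align}
\langle k_L\rangle&=0.02333L_0-0.1086,\nonumber\\
\langle k_R\rangle&=0.1047,\qquad
\langle\Delta k_R\rangle=0.0605,\nonumber\\
\langle k_0\rangle&=0.00130L_0+0.0307,\nonumber\\
\langle\Delta k_L\rangle&=-0.01667L_0+0.0895,\nonumber\\
\langle\Delta k_0\rangle&=0.00093(L_0+1).
\end{align}
We choose $y=1/2$, which corresponds to $E_\nu\approx160$~GeV at
$\xi=0.15$. This gives $\langle K_P\rangle=0.00211L_0+0.0127$ and
$\langle K_V\rangle=0.02123L_0-0.0617$.

Table~\ref{tab:num} shows the results for the round values
$\alpha_s=1/3$ and $\int dx\,xV=0.4$, which are typical of a scale near
$m$. We use the fitted parameters $\rsm=0.15$~\cite{bjm2} and
$\eta_V=0.058$, $\eta_P=0$~\cite{bkjm}. For $m_s=0.09$~GeV, the value
used in Ref.~\cite{gm08b}, the unsubtracted result is $0.0020$, in
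agreement with the numerical integration reported there. The
pseudoscalar fraction is $w\approx0.2$, so $b$ almost equals $\bar B$,
and the subtracted meson term vanishes within the errors of
Eq.~(\ref{eq:B}).

\begin{table}[t]
\caption{\label{tab:num}Moments of the kernels and contributions to
$\delta S^-_\HR$. The last three columns are in units of $10^{-4}$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_s$ (GeV) & $\langle K_P\rangle$ & $\langle K_V\rangle$
& unsubtr. & mesons & baryons\\ \hline
0.09 & 0.0343 & 0.155 & 20 & 0.0 & 7.5\\
0.30 & 0.0292 & 0.104 & 14 & 0.2 & 5.1
\end{tabular}
\end{ruledtabular}
\end{table}

The total is $\delta S^-_\HR\approx0.0005$--$0.0008$. It moves the
NuTeV central value to $0.0025$--$0.0027$, compared with $0.0043$ in
Ref.~\cite{gm08a}. For these inputs, recombination supplies $10$--$15\%$
of the asymmetry needed to remove the NuTeV anomaly, rather than nearly
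half. Raising $\rsm$ to $0.3$ was found in Ref.~\cite{gm08a} to account
for the whole anomaly. By Eq.~(\ref{eq:bound}), mesons then contribute
no more than $0.0005$.

The total is an estimate, and it is less certain than
Eqs.~(\ref{eq:dimu}), (\ref{eq:bound}) and (\ref{eq:k}). It shares the
strong scale dependence noted in Ref.~\cite{gm08a}. Its dependence on
$m_s$ reflects a non-perturbative collinear region that we have not
calculated. The parameters $\rsm$ and $\eta_V$ were fitted to data in
restricted kinematic regions, and they should be refitted with
Eq.~(\ref{eq:main}). Setting $\eta_P=\eta_V$, as spin symmetry
suggests, would raise the baryon entries by about a quarter.
Charm-strange baryons are not included.

A cut on the decay muon can be incorporated in Eq.~(\ref{eq:dimu}) by
letting each $B_H$, and hence $\bar B$, depend on the charm momentum.
Our numbers, including the limits in Eq.~(\ref{eq:bound}), assume that
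the cut accepts the same fraction of decays for every species. The
difference between the energies of recombined and fragmented hadrons
affects the acceptance only at second order in $\Lambda/m$. For charm,
however, second-order terms could reach about $30\%$ of the
unsubtracted result, which is comparable to the baryon term.

In summary, we have shown that the first power correction from heavy
quark recombination leaves the inclusive charm cross section unchanged
and affects dimuon rates only through differences of branching ratios.
This reduces the known meson correction to the strangeness asymmetry by
a factor of about nine or more. The remainder comes mainly from charm
baryons and is given in closed form by Eqs.~(\ref{eq:k}) and
(\ref{eq:final}), which can be used directly in fits of parton
distributions. A measurement that counts all charm hadrons with equal
weight is free of the correction at this order.

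\end{document}
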